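\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\dU}{\Delta\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Exact quasipotential barrier and switching time of a Josephson junction coupled to an axion field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic simulations have suggested that a direct coupling to an axion field lowers the quasipotential barrier of a Josephson junction, and that the resulting faster switching persists at arbitrarily weak noise. We solve the weak-noise problem for the same model and find that the barrier does not depend on the coupling. We prove an explicit formula for the mean switching time, with its prefactor and an error estimate, and we show that the switching time is asymptotically exponential, even if the coupling vanishes as a power of the noise. The axion delays the switching, by a factor that grows with the coupling $\gamma$ and with the axion mass and stays below $\sqrt{1+\gamma}$. The proof handles noise and friction that act on only one of the two degrees of freedom, a case outside the existing Eyring--Kramers theorems for passage times.
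\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The axion is among the best motivated candidates for cold dark matter~\cite{Pre83}, and Josephson junctions (JJs) are among the devices proposed to search for it. One proposal postulates a direct interaction between the axion misalignment angle and the Josephson phase~\cite{Bec13}, modeled as a capacitive coupling of two pendula~\cite{Yan20}. The natural observable is then the time that a biased, noisy junction takes to leave the superconducting state.

This time has been studied by simulation, with conflicting conclusions. In Ref.~\cite{Gri22}, Arrhenius plots at one bias value were found to shift upwards with the coupling at essentially constant slope, and a resonant minimum of the switching time was observed as a function of the axion mass. Subsequently, Grimaudo et al.~\cite{Gri23} identified the fitted slope with the \emph{quasipotential} barrier. From data at three bias values they concluded that the barrier decreases as the coupling grows, so that the axion should shorten the switching time however weak the noise is. This description is taken up in a recent review~\cite{Gua26}. The issue matters for detection, because a change of the barrier would be amplified exponentially on cooling.

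For systems in contact with a single heat bath, the rate theory of Kramers~\cite{Kra40}, Langer~\cite{Lan69}, and Grote and Hynes~\cite{Gro80} predicts the escape rate by a formal calculation. For a JJ attached to an $LC$ circuit, such a calculation gives an unchanged barrier and a modified prefactor~\cite{Kaw09}. These theories assume that the well is thermalized. The assumption is delicate here, since the axion has no bath of its own and relaxes ever more slowly as the coupling decreases. Rigorous results for inertial systems are recent. Lee, Ramil, and Seo~\cite{Lee25} obtained the mean transition time in a confining double well when friction and noise act on every momentum, and Wang and Zhu~\cite{Wan26} did so for a third-order Langevin equation, in both cases with a relative error $o(1)$. Other results concern the small eigenvalues of confining problems~\cite{Bon22,Del26}. None of them gives the switching time of the axion-JJ system, in which one degree of freedom is undamped and the potential is unbounded below.

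In this paper we show that the axion-JJ equations, treated in Ref.~\cite{Gri23} as a non-equilibrium system, satisfy the fluctuation-dissipation relation, and we prove that their mean switching time is given by Langer's expression. The proof also yields an error estimate and the limiting distribution, the latter uniformly down to couplings as small as any power of the noise. It determines the barrier for all values of the coupling, the axion mass, and the damping, and it shows that the low-noise extrapolation of Ref.~\cite{Gri23} does not hold.

Sect.~\ref{Model} recalls the equations for the JJ (Sect.~\ref{ModelJJ}), the axion (Sect.~\ref{ModelAx}), and the coupled system (Sect.~\ref{ModelJJAx}). Sect.~\ref{Results} states and proves the result and examines its dependence on the parameters. Sect.~\ref{Conclusions} discusses the consequences for detection.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
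\section{Model}
\label{Model}

We adopt the equations, units, and initial conditions of Ref.~\cite{Gri23}, and then rewrite them in terms of an energy function.

\subsection{RCSJ Model}
\label{ModelJJ}

With time in units of the inverse characteristic frequency and currents in units of the critical current, the resistively and capacitively shunted junction (RCSJ) obeys~\cite{Bar82}
\begin{equation}
\beta_c\ddot\varphi+\dot\varphi+\sin\varphi=i_b+i_n,\qquad
\langle i_n(t)i_n(t')\rangle=2D\,\delta(t-t').
\end{equation}
Here $\beta_c>0$ is the Stewart-McCumber parameter, $0<i_b<1$ is the bias, and $i_n$ is a centered Gaussian noise whose intensity $D$ is the ratio of thermal to Josephson energy. The washboard potential $\mathcal U(\varphi)=1-\cos\varphi-i_b\varphi$ has a minimum at $\varphi_m=\arcsin i_b$ and a maximum at $\varphi_s=\pi-\varphi_m$, separated by the barrier
\begin{equation}
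\dU=2\Big[\sqrt{1-i_b^2}-i_b\arccos i_b\Big]<2 .
\end{equation}

\subsection{Axion}
\label{ModelAx}

In the same units the misalignment angle $\theta$, defined modulo $2\pi$, obeys $\beta_c\ddot\theta+\varepsilon\sin\theta=0$, where $\varepsilon>0$ is the squared ratio of the axion rest energy to the Josephson plasma energy. The Hubble friction is neglected, as in the simulations of Refs.~\cite{Gri22,Gri23}. It is restored in Sect.~\ref{Bath}.

\subsection{Axion-JJ System}
\label{ModelJJAx}

For a coupling $\gamma>0$, with $k_1=\gamma/(1+2\gamma)$ and $k_2=(1+\gamma)/(1+2\gamma)$, the equations of Ref.~\cite{Gri23} are
\begin{subequations}\label{system}
\begin{align}
\frac{\beta_c}{k_2}\ddot\varphi+\dot\varphi+\sin\varphi+\frac{k_1}{k_2}\varepsilon\sin\theta&=i_b+i_n,\label{systema}\\
\frac{\beta_c}{k_1}\ddot\theta+\dot\varphi+\sin\varphi+\frac{k_2}{k_1}\varepsilon\sin\theta&=i_b+i_n.
\end{align}
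\end{subequations}
Introduce the matrices
\begin{equation}
M=\beta_c\begin{pmatrix}1+\gamma&-\gamma\\-\gamma&1+\gamma\end{pmatrix},\qquad
M^{-1}=\frac1{\beta_c}\begin{pmatrix}k_2&k_1\\k_1&k_2\end{pmatrix},
\end{equation}
and the momenta $p=(p_1,p_2)^T=M(\dot\varphi,\dot\theta)^T$. Then Eqs.~\eqref{system} become $\dot p_1=i_b+i_n-\sin\varphi-\dot\varphi$ and $\dot p_2=-\varepsilon\sin\theta$, so that friction and noise act on the same single momentum. In terms of $x=(\varphi,\theta,p_1,p_2)$ and of the energy
\begin{equation}
\cH(x)=\tfrac12\,p^TM^{-1}p+\mathcal U(\varphi)-\mathcal U(\varphi_m)+\varepsilon(1-\cos\theta),
\end{equation}
the state $X_t$ is a diffusion with generator
\begin{equation}
L=b\cdot\nabla+D\,\partial_{p_1}^2,\qquad b=A\nabla\cH,\qquad
A=\begin{pmatrix}0&0&1&0\\0&0&0&1\\-1&0&-1&0\\0&-1&0&0\end{pmatrix}.
\end{equation}
Let $\rho=e^{-\cH/D}$. Since $\rho\nabla\cH=-D\nabla\rho$, and $A$ is antisymmetric apart from its $p_1p_1$ entry, the Fokker-Planck operator $L^\dagger$ satisfies
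\begin{equation}\label{adjoint}
L^\dagger(\rho v)=-D\,\mathrm{div}(\rho A\nabla v)
\end{equation}
for every smooth $v$. In particular, the Boltzmann weight $\rho$ is stationary for every coupling.

The system starts at the minimum $x_m=(\varphi_m,0,0,0)$. The relevant saddle is $x_s=(\varphi_s,0,0,0)$, where $\cH=\dU$. We fix any threshold $\varphi_*$ between the barrier top and the next minimum, $\varphi_s<\varphi_*<\varphi_m+2\pi$, and define the switching time $\tau$ as the exit time from the strip
\begin{equation}
\Omega=\{x:\ \varphi_s-2\pi<\varphi<\varphi_*\}.
\end{equation}
In the closed strip $\overline\Omega$ the sublevel sets of $\cH$ are compact, and on its left edge $\cH\ge\dU+2\pi i_b$. It contains six equilibria, with $p=0$, $\theta\in\{0,\pi\}$, and $\varphi\in\{\varphi_s-2\pi,\varphi_m,\varphi_s\}$. Only $x_m$ is a local minimum of $\cH$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
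\section{Calculation of the Quasipotential}
\label{Results}

The barrier considered in Ref.~\cite{Gri23} is $\dU_{eff}=\lim_{D\to0}D\log\langle\tau\rangle$. We compute $\langle\tau\rangle$ itself. Let $\lambda$ be the positive root of
\begin{equation}\label{lambda}
\beta_c\lambda^2+\lambda+\left[\frac1{\gamma\beta_c\lambda^2}+\frac1{\beta_c\lambda^2+\varepsilon}\right]^{-1}=\sqrt{1-i_b^2},
\end{equation}
where the third term is absent for $\gamma=0$. The root is unique, because the left side increases from $0$ to $\infty$. Set
\begin{equation}
\Gamma=\frac{\lambda}{2\pi}\,e^{-\dU/D},\qquad \delta_D=\sqrt D\,\log^3(1/D).
\end{equation}

\begin{theorem}
Fix $0<i_b<1$, $\beta_c>0$, $\varepsilon>0$, and the threshold $\varphi_*$, and let $D\to0$.

\emph{(i)} For every fixed $\gamma\ge0$,
\begin{equation}\label{mean}
\langle\tau\rangle=\frac{2\pi}{\lambda}\,e^{\dU/D}\,\big[1+O(\delta_D)\big],
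\end{equation}
and the standard deviation $\sigma$ of $\tau$ satisfies $\sigma/\langle\tau\rangle\to1$. In particular, $\dU_{eff}=\dU$.

\emph{(ii)} For all fixed $u,N,\gamma_{max}>0$, uniformly in $D^N\le\gamma\le\gamma_{max}$,
\begin{equation}\label{laplace}
\langle e^{-u\Gamma\tau}\rangle=\frac1{1+u}+O(\delta_D).
\end{equation}
Hence $\PP(\Gamma\tau>t)\to e^{-t}$ uniformly in this range of couplings.
\end{theorem}

The proof occupies Sects.~\ref{Prelim}--\ref{Statistics}. We first show that the expected (discounted) switching time hardly depends on the starting point in the well. We then find its value by integrating its equation against a Kramers-type density. This pairing goes back to Matkowsky and Schuss~\cite{Mat77}, and its combination with an energy estimate is the Poisson, or resolvent, method of Landim, Rezakhanlou, Seo, and coworkers~\cite{Seo19,LeeSeo20,LMS21}. For diffusions, that method obtains flatness from ellipticity. The new step here is to obtain it from commutators, in a weak sense, at a cost that is only a power of $1/\gamma$.

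Below, $C$, $c$, and $T$ are positive constants independent of $D$, which is taken small. The symbols $\PP_x$ and $\EE_x$ refer to the initial state $x$, and $O(D^\infty)$ means $O(D^n)$ for every $n$. A $D$-dependent smooth function is called \emph{tame} if it and each of its derivatives are bounded by some power of $1/D$. We take $\gamma>0$. For $\gamma=0$ the same proof applies after $\theta$ and $p_2$ are deleted.

\subsection{Preliminary Estimates}
\label{Prelim}

\paragraph{Propagation of the noise.} Regard $b$ as the vector field $b\cdot\nabla$ and put $Y=k_2\partial_\varphi+k_1\partial_\theta$. Up to multiples of $\partial_{p_1}$,
\begin{equation}\label{brackets}
\begin{aligned}
\beta_c[\partial_{p_1},b]&\equiv Y, & [Y,b]&\equiv-k_1\varepsilon\cos\theta\,\partial_{p_2},\\
[Y,[Y,b]]&\equiv k_1^2\varepsilon\sin\theta\,\partial_{p_2},\qquad & \beta_c[\partial_{p_2},b]&\equiv k_1\partial_\varphi+k_2\partial_\theta .
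\end{aligned}
\end{equation}
We have $\cos^2\theta+\sin^2\theta=1$ and $k_2^2-k_1^2=1/(1+2\gamma)$. Therefore every coordinate derivative is obtained from $\partial_{p_1}$ and $b$ by commutators and linear combinations, with coefficients that are tame for $D^N\le\gamma\le\gamma_{max}$. The same computation, with $\cos\theta=\pm1$, shows that the linearization at each equilibrium is controllable through the current $i_n$ (Kalman's rank condition).

\paragraph{Noiseless motion.} Without noise, $d\cH/dt=-\dot\varphi^2$. If $\varphi$ is constant along an orbit, Eq.~\eqref{systema} makes $\sin\theta$, and hence $\theta$, constant. By LaSalle's invariance principle, every noiseless orbit either leaves $\overline\Omega$ or converges to an equilibrium.

\paragraph{Rough bounds.} The following bounds are of the standard Freidlin-Wentzell type~\cite{FW}. Suppose that every noiseless orbit from a compact set $K$ enters an open set $G$. Compactness, Gronwall's inequality, and the Gaussian tail of the integrated noise give $T$ and $c$ such that
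\begin{equation}\label{follow}
\PP_x(X_t\notin G\ \text{for all}\ t\le T)\le e^{-c/D},\qquad x\in K.
\end{equation}
If $G$ is the complement of $K$, the Markov property makes $c$ as large as desired upon increasing $T$. Next, $Le^{\cH/D}=(k_2/\beta_c)e^{\cH/D}$, so $\exp[\cH(X_t)/D-k_2t/\beta_c]$ is a positive supermartingale. The maximal inequality gives
\begin{equation}\label{climb}
\PP_x\Big(\max_{t\le T}\cH(X_t)\ge h\Big)\le e^{T/\beta_c}\,e^{-[h-\cH(x)]/D}.
\end{equation}

Suppose now that the shell $K=\overline\Omega\cap\{h_1\le\cH\le h_2\}$, with $0<h_1<h_2$, contains no equilibrium. Then
\begin{equation}\label{shell}
\PP_{x_m}\big(\cH\ \text{reaches}\ h_2\ \text{by the time}\ \min(t,\tau)\big)\le C(1+t)\,e^{-(h_2-h_1)/D}.
\end{equation}
Indeed, choose $T$ so that Eq.~\eqref{follow} holds for the complement of $K$ with $c=h_2-h_1$. A first passage at $h_2$ before $T$ is covered by Eq.~\eqref{climb}. A first passage in $[j+T,j+T+1]$, with $j\ge0$ an integer, requires one of two events. Either the path stays in $K$ during $[j,j+T]$, or it climbs to $h_2$ within a time $T+1$ of its first visit to $\{\cH\le h_1\}$ after $j$. We apply Eqs.~\eqref{follow} and~\eqref{climb}, respectively, and sum over $j\le t$.

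Finally, by Eq.~\eqref{systema}, $\varphi(1)-\varphi(0)$ is the sum of a positive multiple of $\dot\varphi(0)$, a bounded term, and a centered Gaussian variable with variance proportional to $D$. With probability at least $e^{-C_0/D}$, for some constant $C_0$, the Gaussian term has the sign of $\dot\varphi(0)$ and is large enough to force an exit. Thus, for all $x\in\Omega$ and all integers $n\ge0$,
\begin{equation}\label{crude}
\PP_x(\tau>n)\le(1-e^{-C_0/D})^n,\qquad \EE_x\tau^2\le2e^{2C_0/D}.
\end{equation}

\paragraph{Smoothing near the minimum.} Fix a smooth even function $\omega$, equal to $1$ on $[-1,1]$, nonincreasing on $[0,\infty)$, and supported in $(-2,2)$. Let $B$ be a small fixed ball centered at $x_m$. We claim that $x_m$ has a neighborhood $B_0$ such that, for $x\in B_0$,
\begin{equation}\label{smooth}
\PP_x(X_1\in dx',\ X_t\in B\ \text{for}\ t\le1)\ge(1-e^{-c/D})\,\psi_x(x')\,dx',
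\end{equation}
where $\psi_x$ is a probability density supported in $B$ and tame uniformly in $x$.

By controllability, there are orthonormal currents $g_1,\dots,g_4\in L^2[0,1]$ whose linearized responses at time $1$ are linearly independent. Write
\[
\int_0^ti_n=\sum_{j=1}^4\xi_j\int_0^tg_j+W^\perp_t,
\]
where $\xi\in\mathbb R^4$ is Gaussian with covariance $2D$ times the identity and is independent of $W^\perp$. Since the noise is additive, $X_1$ is a smooth function of $\xi$, with derivatives that depend continuously on $(x,\xi,W^\perp)$ in the uniform norm. Its Jacobian at $(x_m,0,0)$ is invertible. By the inverse function theorem there is $\eta>0$ with the following property. If $|x-x_m|<\eta$ and $\|W^\perp\|_\infty<\eta$, then $\xi\mapsto X_1$ is a diffeomorphism of $\{|\xi|<2\eta\}$ onto its image, its inverse has bounded derivatives, and the path stays in $B$. We push forward the density of $\xi$ multiplied by $\omega(|\xi|/\eta)$, and integrate over $\|W^\perp\|_\infty<\eta$. The result is tame and has mass at least $1-e^{-c/D}$, which proves Eq.~\eqref{smooth}.

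For $x=x_m$ this construction is uniform in $D^N\le\gamma\le\gamma_{max}$. To see it, use $\theta/\gamma$ and $p_2/\gamma$ as variables. The equations then extend smoothly to $\gamma=0$, and their linearization remains controllable there because $k_1/\gamma\to1$. The constants are therefore uniform on the compact interval $[0,\gamma_{max}]$, and returning to the original variables costs only powers of $1/\gamma$.

\subsection{Flatness below the Barrier}
\label{Flat}

Let $\mathcal O$ be either $\Omega$ or $\Omega\cap\{\cH<E\}$, with a fixed $E>\dU+2\pi i_b$, and let $\tau_{\mathcal O}$ be its exit time. For $s=u\Gamma$, with $u\ge0$ fixed, define
\begin{equation}
w(x)=\EE_x\int_0^{\tau_{\mathcal O}}e^{-st}dt,\qquad w_*=\sup w,\qquad \bar w=w_*+1/\Gamma .
\end{equation}
By Eq.~\eqref{crude} $w_*$ is finite, and clearly $0\le sw\le1$. The function $w$ solves the backward equation
\begin{equation}\label{backward}
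Lw=sw-1\quad\text{in }\mathcal O
\end{equation}
in the sense of distributions. H\"ormander's theorem~\cite{Hor67} states that such a solution is smooth if $\partial_{p_1}$, $b$, and their commutators span all directions at every point. This holds by Eq.~\eqref{brackets}. No regularity at the boundary will be needed.

\paragraph{Beyond the saddle.} A noiseless orbit that starts with $\varphi_s<\varphi\le\varphi_*$ and $\cH\le\dU$ loses energy. It can neither return to $\varphi_s$ nor converge to an equilibrium of $\overline\Omega$, so it crosses $\varphi_*$. On any compact set of such points, Eq.~\eqref{follow} gives
\begin{equation}\label{far}
\PP_x(\tau>T)\le e^{-c/D},\qquad w(x)\le T+w_*\PP_x(\tau>T)=O(D^\infty)\,\bar w .
\end{equation}
Choose $\varphi_s<\varphi_1<\varphi_2<\varphi_*$ with $\mathcal U(\varphi_2)\ge\mathcal U(\varphi_m)$. Let $c$ be the constant in Eq.~\eqref{far} for the set $K_1=\{\varphi_1\le\varphi\le\varphi_2,\ \cH\le\dU\}$, on which $\cH\ge0$.

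A path from $K_1$ with $\tau>T$ either attains an energy of at least $\dU-c$, or remains in the compact set $\{\varphi_s\le\varphi\le\varphi_*,\ \cH\le\dU-c\}$. For $T$ large, the second event has probability at most $e^{-\dU/D}$. Together with Eq.~\eqref{climb}, this gives $\PP_x(\tau>T)\le Ce^{-[\dU-c-\cH(x)]/D}$. Multiplying by the first bound in Eq.~\eqref{far}, we find $\PP_x(\tau>T)^2\rho(x)\le Ce^{-\dU/D}$. Since $T^2\le C\bar w^2e^{-\dU/D}$,
\begin{equation}\label{farweighted}
w^2\rho\le C\bar w^2e^{-\dU/D}\quad\text{on }K_1 .
\end{equation}
The same bound is trivial where $\cH\ge\dU$. The noiseless orbits used here cross $\varphi_*$ also at $\gamma=0$, so by compactness the constants are uniform for $\gamma\le\gamma_{max}$.

\paragraph{Energy estimate.} Let $\zeta=\zeta_1(\cH)\zeta_2(\varphi)$ on $\Omega$, with smooth factors valued in $[0,1]$. The factor $\zeta_1$ equals $1$ below $\dU$ and $0$ above $\dU+\pi i_b$, and $\zeta_2$ equals $1$ below $\varphi_1$ and $0$ above $\varphi_2$. Then $\zeta$ has compact support in $\mathcal O$, and $\rho\le1$ there. Integrating the identity $L(w^2)=2w(sw-1)+2D(\partial_{p_1}w)^2$ against $\rho\zeta$ gives
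\begin{equation}
2D\int\rho\zeta\,(\partial_{p_1}w)^2=\int w^2L^\dagger(\rho\zeta)+2\int\rho\zeta\,w(1-sw).
\end{equation}
By Eq.~\eqref{adjoint}, $L^\dagger(\rho\zeta)$ is bounded by $C\rho$ and vanishes outside $K_1\cup\{\cH\ge\dU\}$. The first term on the right is therefore at most $C\bar w^2e^{-\dU/D}$. So is the second, because $w_*\le\Gamma\bar w^2$. Now set
\begin{equation}
r=\sqrt D\,\log(1/D),\qquad \cV=\{x\in\Omega:\ \varphi<\varphi_1,\ \cH<\dU-r^2/5\},
\end{equation}
so that $r^3/D=\delta_D$ and $e^{-cr^2/D}=O(D^\infty)$ for every $c>0$. On $\cV$ we have $\zeta=1$ and $\rho\ge e^{-\dU/D}e^{r^2/5D}$. Hence
\begin{equation}\label{energy}
\int_{\cV}(\partial_{p_1}w)^2\,dx=O(D^\infty)\,\bar w^2 .
\end{equation}

\paragraph{The remaining directions.} Call a function $g$ \emph{negligible} if, for some $n$ independent of $D$,
\[
\Big|\int g\psi\Big|\le O(D^\infty)\,\bar w\,\|\psi\|_{C^n}\qquad\text{for all }\psi\in C_c^\infty(\cV).
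\]
Sums, derivatives, and tame multiples of negligible functions are negligible, as one sees by moving these operations onto $\psi$. By Eq.~\eqref{energy}, $\partial_{p_1}w$ is negligible. So is $b\cdot\nabla w=sw-1-D\partial_{p_1}^2w$, since $|sw-1|\le1\le\Gamma\bar w$. If $Z_1w$ and $Z_2w$ are negligible for two vector fields that are tame on $\cV$, so is
\[
[Z_1,Z_2]w=Z_1(Z_2w)-Z_2(Z_1w).
\]
It follows from Eq.~\eqref{brackets} that all four first derivatives of $w$ are negligible.

We use this fact as follows. \emph{If a tame density $\psi$ is translated along a path of bounded length, with its support remaining in $\cV$, then $\int\psi w$ changes by $O(D^\infty)\bar w$.} Indeed, the rate of change of the integral is a component of $\int\psi\nabla w$.

Take $B$ so small that the concentric ball of twice its radius lies in $\cV$, and let $\psi,\psi'$ be tame probability densities supported in $B$. Translate $\psi$ by $x'-x_m$ and average over $x'$ with the weight $\psi'$. The resulting convolution is symmetric in $\psi$ and $\psi'$. All such densities therefore give the same average of $w$, up to $O(D^\infty)\bar w$, and we denote one of these averages by $w_m$. The Markov property at time $1$ and Eq.~\eqref{smooth} then give
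\begin{equation}\label{pointwise}
w(x)=w_m+O(D^\infty)\,\bar w,\qquad x\in B_0 .
\end{equation}

\subsection{Flux through the Saddle}
\label{Flux}

Let $Q$ be the Hessian of $\cH$ at $x_s$, which has one negative and three positive eigenvalues. The vector $\mathbf e=(q,\lambda Mq)$ satisfies $AQ\mathbf e=\lambda\mathbf e$ when
\begin{equation}\label{eigen}
\Big[\lambda^2M+\lambda\,\mathrm{diag}(1,0)+\mathrm{diag}\big(-\sqrt{1-i_b^2},\ \varepsilon\big)\Big]q=0 .
\end{equation}
The vanishing of the determinant, divided by $(1+\gamma)\beta_c\lambda^2+\varepsilon$, is exactly Eq.~\eqref{lambda}. The second row shows that $q_1\ne0$, and multiplication by $q^T$ gives $\mathbf e^TQ\mathbf e=-\lambda q_1^2<0$. We normalize so that $\mathbf e^TQ\mathbf e=-1$ and $q_1>0$.

The form $Q$ is positive on the $Q$-orthogonal complement of $\mathbf e$. Choose a $Q$-orthonormal basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of that complement and write $x=x_s+y\mathbf e+\sum_jz_j\mathbf e_j$. Then
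\begin{equation}\label{local}
\cH=\dU-\tfrac12y^2+\tfrac12|z|^2+R(y,z),\qquad dx=|\det Q|^{-1/2}dy\,dz,
\end{equation}
where $R$ vanishes to third order at the origin. Since $\nabla y=-Q\mathbf e$, we have $A\nabla y=-\lambda\mathbf e$. For any function $f(y)$, Eq.~\eqref{adjoint} thus reduces, without approximation, to
\begin{equation}\label{oned}
L^\dagger(\rho f)=\lambda D\,\partial_y(\rho f').
\end{equation}
We take the truncated Kramers profile
\begin{equation}
f(y)=\frac1{n_D}\int_y^\infty\omega(y'/r)\,e^{-y'^2/2D}dy',
\end{equation}
where $n_D=\sqrt{2\pi D}\,[1+O(D^\infty)]$ is fixed by $f(-\infty)=1$.

To extend $f$ to the whole well, consider the box $\mathcal N=\{|y|\le2r,\ |z|\le3r\}$ and the set $S=\{x\in\Omega:\cH<\dU+2\nu r^2\}$. On the hyperplane $\varphi=\varphi_s$ the energy has a unique, nondegenerate minimum at $x_s$. We can therefore fix $0<\nu<1/2$ such that $S$ meets this hyperplane only within $y^2+|z|^2<r^2$.

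By Eq.~\eqref{local}, $S$ does not meet the side $|z|=3r$ of the box. Its intersection with each face $y=\pm2r$ is convex, contains $z=0$, and avoids $\varphi=\varphi_s$. On these intersections $\varphi-\varphi_s$ thus has the sign of $y$. Consequently, the function equal to $f(y)$ in $\mathcal N$ and to the indicator of $\{\varphi<\varphi_s\}$ outside $\mathcal N$ is smooth on $S$. We multiply it by $\omega\big(\max(\cH-\dU,0)/\nu r^2\big)$ and extend it by zero. This defines a tame function $v$ with compact support in $\mathcal O$.

The Hessian of $\cH$ at $x_m$ has determinant $|\det Q|$, because $\cos\varphi_m=-\cos\varphi_s$. Laplace's method gives
\begin{equation}
Z=\int\rho v=(2\pi D)^2|\det Q|^{-1/2}[1+O(D)].
\end{equation}
Moreover, $\rho v/Z$ differs from a tame probability density supported in $B$ by $O(e^{-c/D})$ in $L^1$.

We now compute $L^\dagger(\rho v)$. The region where the energy cutoff differs from $1$ contributes $O(D^\infty)e^{-\dU/D}$ in $L^1$. Elsewhere $L^\dagger(\rho v)$ vanishes outside $\mathcal N$, while in $\mathcal N$, by Eq.~\eqref{oned}, it equals
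\begin{equation}
-\frac{\lambda D}{n_D}\,e^{-\dU/D}\,e^{-|z|^2/2D}\,\partial_y\big[\omega(y/r)\,e^{-R/D}\big].
\end{equation}
In the box $|R|/D\le C\delta_D$ and $|\partial_yR|/D\le C\delta_D/r$, so the last factor is $[\omega'(y/r)+O(\delta_D)]/r$. The function $\omega'(y/r)/r$ has integral $+1$ over $y<0$ and $-1$ over $y>0$. Integration over $z$ produces the coefficient
\[
\frac{\lambda D}{n_D}\,(2\pi D)^{3/2}|\det Q|^{-1/2}e^{-\dU/D}=\Gamma Z\,[1+O(D)].
\]
Therefore
\begin{equation}\label{source}
\big\|L^\dagger(\rho v)+\Gamma Z(\psi_--\psi_+)\big\|_{L^1}\le C\delta_D\,\Gamma Z,
\end{equation}
where $\psi_\pm$ are the tame probability densities proportional to $|\omega'(y/r)|\,\omega(4|z|/r)\,e^{-|z|^2/2D}$ on $\pm y>0$. They are supported in $r\le\pm y\le2r$, $|z|\le r/2$.

Fix a small $d>0$. By Eq.~\eqref{local}, $\cH\le\dU-y^2/4$ on the cones $|z|\le|y|/2$, $r\le|y|\le2d$, which therefore lie in $\cV$. We may thus translate $\psi_\pm$ by $\pm d\mathbf e$. The density $\psi_+$ is carried near $x_s+d\mathbf e$, where Eq.~\eqref{far} applies. The density $\psi_-$ is carried near $x_s-d\mathbf e$. From there we move it to $x_m$ by sending first $p$ to $0$, then $\theta$ to $0$, and then $\varphi$ to $\varphi_m$. The energy does not increase along this path, so the support, whose diameter is $O(r)$, stays in $\cV$. Hence
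\begin{equation}\label{ends}
\int\psi_+w=O(D^\infty)\,\bar w,\qquad \int\psi_-w=w_m+O(D^\infty)\,\bar w .
\end{equation}

Integrating Eq.~\eqref{backward} against $\rho v$ gives $\int(1-sw)\rho v=-\int wL^\dagger(\rho v)$. We divide by $Z$ and use Eqs.~\eqref{source} and~\eqref{ends}, obtaining $1-sw_m=\Gamma w_m+O(\delta_D)\Gamma\bar w$. With Eq.~\eqref{pointwise}, this reads
\begin{equation}\label{master}
(s+\Gamma)\,w(x)=1+O(\delta_D)(1+\Gamma w_*),\qquad x\in B_0 .
\end{equation}
The local data at the saddle depend continuously on $\gamma\in[0,\gamma_{max}]$. At $x=x_m$, Eq.~\eqref{master} is therefore uniform in $D^N\le\gamma\le\gamma_{max}$.

\subsection{Switching Time Statistics}
\label{Statistics}

Take $\mathcal O=\Omega$ and $u>0$. Then $\Gamma w_*\le1/u$ and $\langle e^{-s\tau}\rangle=1-sw(x_m)$, so Eq.~\eqref{master} gives Eq.~\eqref{laplace}. The continuity theorem for Laplace transforms, applied along any sequence of admissible pairs $(D,\gamma)$, completes part (ii).

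For part (i), fix $\gamma$ and take $s=0$ and $\mathcal O=\Omega\cap\{\cH<E\}$. Here $E=h_1+3C_0+2$, and $h_1$ exceeds the energies of all six equilibria. Equations~\eqref{shell} and~\eqref{crude}, with $h_2=E$ and $t=e^{(C_0+1)/D}$, give $\PP_{x_m}(\tau_{\mathcal O}<\tau)\le Ce^{-(2C_0+1)/D}$. By the strong Markov property and Eq.~\eqref{crude},
\begin{equation}\label{cut}
\langle(\tau-\tau_{\mathcal O})^2\rangle\le Ce^{-1/D}.
\end{equation}

It remains to bound $\Gamma w_*$. From any point of the compact set $\overline{\mathcal O}$, the noiseless orbit leaves $\overline\Omega$, enters $B_0$, or approaches an equilibrium other than $x_m$. In the last case we use the controllability of the linearization. Once the orbit is close enough, a current of arbitrarily small $L^2$ norm steers it to a point of lower energy than that equilibrium. Such a point exists because the equilibrium is not a minimum. We then repeat the argument, which stops after finitely many steps since the equilibrium energies strictly decrease.

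Each point is thus steered into $B_0$, or out of $\overline\Omega$, by a current with $\frac14\int i_n^2\,dt<\dU/3$. The same current works for nearby starting points and under uniformly small changes of its time integral. By compactness, finitely many currents suffice. By Schilder's theorem~\cite{FW}, the integrated noise follows any one of them to a prescribed accuracy with probability at least $\exp[-(\frac14\int i_n^2\,dt+o(1))/D]$.

Hence, from every point of $\mathcal O$, the process enters $B_0$ or leaves $\mathcal O$ within a fixed time $T$ with probability at least $e^{-\dU/2D}$. The Markov property gives
\begin{equation}
w_*\le Te^{\dU/2D}+\sup_{B_0}w .
\end{equation}
Inserting Eq.~\eqref{master}, we find $\Gamma w_*\le1+O(\delta_D)(1+\Gamma w_*)$. As $w_*$ is finite, $\Gamma w_*\le C$. Equation~\eqref{master} now reads $\Gamma\langle\tau_{\mathcal O}\rangle=1+O(\delta_D)$, and Eq.~\eqref{cut} yields Eq.~\eqref{mean}.

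Finally, the Markov property gives $\langle\tau_{\mathcal O}^3\rangle\le6w_*^3$, so $(\Gamma\tau_{\mathcal O})^2$ is uniformly integrable. With Eq.~\eqref{cut} and the exponential limit, this implies $\Gamma^2\langle\tau^2\rangle\to2$, that is, $\sigma/\langle\tau\rangle\to1$. The theorem is proved. \qed

The barrier is the same if the threshold is placed exactly at the top $\varphi_s$, at least when $2\varepsilon\ge\dU$. This includes the value $\varepsilon=1$ of Ref.~\cite{Gri23} at every bias. Indeed, that passage time is at most $\tau$, and Eq.~\eqref{shell} with $h_1\downarrow0$ and $h_2\uparrow\dU$ gives the matching lower bound on its exponent.

\subsection{Dependence on the Coupling}
\label{Coupling}

For $\gamma=0$ the root of Eq.~\eqref{lambda} is
\begin{equation}
\lambda_0(\beta_c)=\frac{2\sqrt{1-i_b^2}}{1+\big(1+4\beta_c\sqrt{1-i_b^2}\,\big)^{1/2}},
\end{equation}
and Eq.~\eqref{mean} is Kramers' formula~\cite{Kra40}. The whole weak-noise effect of the axion is thus the finite factor
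\begin{equation}
\mathcal R(\gamma,\varepsilon)=\lim_{D\to0}\frac{\langle\tau\rangle_\gamma}{\langle\tau\rangle_{\gamma=0}}=\frac{\lambda_0(\beta_c)}{\lambda}.
\end{equation}
For $\gamma>0$, the third term of Eq.~\eqref{lambda} increases strictly with both $\gamma$ and $\varepsilon$. Hence $\mathcal R$ is strictly increasing in both. As $\varepsilon$ goes from $0$ to $\infty$, that term goes from $\gamma\beta_c\lambda^2/(1+\gamma)$ to $\gamma\beta_c\lambda^2$. It follows that
\begin{equation}\label{bounds}
1<\frac{\lambda_0(\beta_c)}{\lambda_0(\beta_c/k_2)}<\mathcal R(\gamma,\varepsilon)<\frac{\lambda_0(\beta_c)}{\lambda_0\big((1+\gamma)\beta_c\big)}<\sqrt{1+\gamma}.
\end{equation}
For instance, with $\beta_c=100$, $\varepsilon=1$, and $i_b=0.5$, Eq.~\eqref{lambda} gives $\mathcal R\simeq1.04$ at $\gamma=0.1$ and $\mathcal R\simeq1.31$ at $\gamma=1$.

The two inner bounds in Eq.~\eqref{bounds} are the limits of $\mathcal R$ for a light and a heavy axion. They agree qualitatively with the two plateaus seen in Ref.~\cite{Gri22}, which rise with $\gamma$ and merge at weak coupling. The resonant minimum observed between the plateaus, however, cannot survive as $D\to0$, since $\mathcal R$ is monotonic in $\varepsilon$. At weak coupling, implicit differentiation of Eq.~\eqref{lambda} gives
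\begin{equation}\label{weak}
\mathcal R=1+\frac\gamma2\left[1-\Big(1+4\beta_c\sqrt{1-i_b^2}\,\Big)^{-1/2}\right]+O(\gamma^2).
\end{equation}
To first order, the axion is indistinguishable from an increase of the junction capacitance by a factor $1+\gamma$. Its mass enters only at order $\gamma^2$.

\subsection{Axion with a Separate Bath}
\label{Bath}

We finally ask what would be needed to lower the barrier. Add to the equation for $p_2$ a friction $-a\dot\theta$ and an independent noise of intensity $a\Theta D$. Here $a>0$, and $\Theta\ge0$ is the ratio of the axion temperature to that of the junction. Hubble friction corresponds to $\Theta=0$.

For this extension we use the variational definition of the barrier~\cite{FW,Kau88}. Replace the two noises by forces $u_1$ and $\sqrt{a\Theta}\,u_2$, and let $\kappa$ be the infimum of $\frac14\int(u_1^2+u_2^2)\,dt$ over the paths that go from $x_m$ at $t=-\infty$ to $x_s$ at $t=+\infty$. Then, for $\gamma>0$ and $2\varepsilon\ge\dU$,
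\begin{equation}\label{hot}
\kappa<\dU\quad\text{if and only if}\quad\Theta>1 .
\end{equation}
The proof uses energy balance and time reversal, as was done for oscillator chains in Ref.~\cite{Rey00}. Along any path,
\[
\frac{d\cH}{dt}=u_1\dot\varphi-\dot\varphi^2+\sqrt{a\Theta}\,u_2\dot\theta-a\dot\theta^2\le\tfrac14\big(u_1^2+\Theta u_2^2\big).
\]
Thus $\kappa\ge\dU/\max(1,\Theta)$, which settles the case $\Theta\le1$.

For $\Theta>1$, consider Eq.~\eqref{eigen} with $\mathrm{diag}(1,0)$ replaced by $\mathrm{diag}(1,a)$. Its determinant is negative at $\lambda=0$ and positive for large $\lambda$, so it has a positive root, again with $q_1\neq0$. The unstable subspace is one-dimensional, because the form $Q$ is nonpositive on it. The branch of the unstable manifold with $\varphi<\varphi_s$ converges to an equilibrium in the well with energy below $\dU\le2\varepsilon$, that is, to $x_m$.

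Along this orbit the total dissipated energy is $\dU$, of which the axion dissipates $\mathcal E_a=a\int\dot\theta^2dt$. We have $\mathcal E_a>0$, since $\theta\equiv0$ would force $\gamma\ddot\varphi\equiv0$. The time-reversed orbit is driven by $u_1=2\dot\varphi$ and $\sqrt{a\Theta}\,u_2=2a\dot\theta$. Its action gives
\begin{equation}
\kappa\le\dU-(1-1/\Theta)\,\mathcal E_a<\dU,
\end{equation}
which proves Eq.~\eqref{hot}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{Conclusions}

We have determined the weak-noise switching statistics of the axion-JJ model. The quasipotential barrier equals the bare washboard barrier for every coupling, the switching time is asymptotically exponential, and its mean is given by Eqs.~\eqref{lambda} and~\eqref{mean}. At sufficiently low noise the axion therefore lengthens the switching time. This confirms the constant slope observed at one bias value in Ref.~\cite{Gri22} and extends it to all parameters. It also shows that the lower slopes of Ref.~\cite{Gri23} are not the asymptotic ones.

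For detection, cooling does not amplify the signal exponentially. The relative change of the mean switching time tends to a limit smaller than $\gamma/2$, and by Eq.~\eqref{weak} a weak coupling can be inferred from it only if the capacitance is known independently to a relative accuracy better than $\gamma$. In the two-bath extension, a lower barrier requires the axion to be hotter than the junction. An axion oscillation sustained from outside would be a different model, to which our results do not apply.

The theorem is asymptotic, and we have not evaluated the constants in its error terms. It therefore does not predict the switching times in the range $\dU_{eff}/D\in[3,6]$ simulated in Ref.~\cite{Gri23}, where a useful signal may well exist. A plausible origin of the effects seen there is the slow energy exchange of an underdamped junction~\cite{Mel86}, which a resonant second oscillator can assist, but we have not proved this. A quantitative theory of that regime would have to treat weak noise and weak damping together.

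\section*{Abbreviations}
\begin{tabular}{@{}ll}
JJ & Josephson junction\\
RCSJ & resistively and capacitively shunted junction
\end{tabular}

\end{document}
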